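\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\title[A short proof of the linear law]{A short proof of the linear law for the
singular set of minimizing harmonic maps into the 2-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sing}{\operatorname{sing}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{abstract}
Let $u\colon\Omega\to\Sp$ be a minimizing harmonic map with trace $\vp$ on a bounded
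smooth domain in $\R^n$, $n\ge3$. We give short proofs of two theorems of Mazowiecka,
Mi\'skiewicz and Schikorra, both in a stronger form:
\begin{enumerate}
\item the linear law for connected $\partial\Omega$,
\[
\cH^{n-3}(\sing u)\le C\int_{\partial\Omega}|\nabla\vp|^{p}\dd\cH^{n-1},
\]
which was known for $p=n-1$ and is obtained here for every $p\ge2$;
\item the stability of the singular set, for perturbations of $\vp$ in $W^{1,2}$
instead of $W^{1,n-1}$.
\end{enumerate}
The analysis of hot spots is replaced by the Hardy--Littlewood maximal theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded smooth domain. We consider maps that minimize
\[
\int_\Omega|\nabla u|^2\dd x\quad\text{in the class of }u\in W^{1,2}(\Omega,\Sp)
\text{ with a given trace }\vp,
\]
and ask how $\vp$ controls the set $\sing u\subset\Omega$ of points near which $u$ is not
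smooth. For $n=3$, Almgren and Lieb \cite{AL} bounded the number of singular points by a
multiple of $\int_{\partial\Omega}|\nabla\vp|^2$. Hardt and Lin \cite{HL89} showed that, for
a unique minimizer, this number is unchanged by small Lipschitz perturbations of $\vp$; see
also \cite{Li}. Mazowiecka, Mi\'skiewicz and Schikorra carried both results to all dimensions
in \cite{MMS19}, and gave an expanded account in \cite{MMS}. Their linear law
\cite[Theorem 1.4]{MMS19} reads
\begin{equation}\label{eq:MMS}
\cH^{n-3}(\sing u)\le C(\Omega)\int_{\partial\Omega}|\nabla\vp|^{n-1}\dd\cH^{n-1}.
\end{equation}

Our main purpose is a short proof of \eqref{eq:MMS}. With no extra effort it gives the
following statement, where $d(x)=\dist(x,\partial\Omega)$ and $\bar\vp$ is the mean of $\vp$
over $\partial\Omega$.

\begin{theorem}[Linear law]\label{th:law}
Let $1<p<\infty$, and let $u\in W^{1,2}(\Omega,\Sp)$ be a minimizer with trace
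$\vp\in W^{1,p}(\partial\Omega,\Sp)$. Then
\begin{equation}\label{eq:weighted}
\int_{\sing u}d^{\,2-p}\dd\cH^{n-3}\le
C(\Omega,p)\int_{\partial\Omega}\big(|\nabla\vp|^p+|\vp-\bar\vp|^p\big)\dd\cH^{n-1}.
\end{equation}
In particular, if $p\ge2$ and $\partial\Omega$ is connected, then
\begin{equation}\label{eq:law}
\cH^{n-3}(\sing u)\le C(\Omega,p)\int_{\partial\Omega}|\nabla\vp|^p\dd\cH^{n-1}.
\end{equation}
\end{theorem}

The case $p=n-1$ of \eqref{eq:law} is \eqref{eq:MMS}. The case $p=2$ answers a question raised
in the introductions of \cite{MMS19} and \cite{MMS}. Connectedness of $\partial\Omega$ is not
listed among the hypotheses in \cite{MMS19}, but it has to be understood there:
\eqref{eq:MMS} is false without it, see Proposition~\ref{pr:example}.

The same method gives the stability theorem. Write $\mu_u=\cH^{n-3}\llcorner\sing u$ and
\[
d_W(\mu,\nu)=\sup\Big\{\int f\dd\mu-\int f\dd\nu\ :\ f\colon\R^n\to\R,\ |f|\le1,\
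|\nabla f|\le1\Big\}.
\]

\begin{theorem}[Stability]\label{th:stab}
Let $u_k,u\in W^{1,2}(\Omega,\Sp)$ be minimizers whose traces satisfy $\vp_k\to\vp$ in
$W^{1,2}(\partial\Omega)$. Suppose that $u_k\to u$ in $L^2(\Omega)$, or that $u$ is the only
minimizer with trace $\vp$. Then $d_W(\mu_{u_k},\mu_u)\to0$.
\end{theorem}

This contains \cite[Theorems 1.3 and 6.1]{MMS19}, where the traces converge in $W^{1,n-1}$.

The proofs of \eqref{eq:MMS} in \cite{MMS19,MMS} follow the plan of \cite{AL}. A singularity
near the boundary requires some boundary energy nearby, and the difficulty is that one small
``hot spot'' of $\vp$ might pay for singularities at many scales. This is excluded by a boundary
regularity theorem that tolerates arbitrary data on a small ball. That theorem rests on higher
integrability and strong compactness up to the boundary, estimates on annuli, and a
removability lemma. A special covering lemma from \cite{AL} then does the counting, and
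singularities far from the boundary are handled separately.

None of these steps is used here. We charge the singularities to an $\R^3$-valued
\emph{extension} $h$ of $\vp$. One blow-up shows that every $a\in\sing u$ satisfies
\begin{equation}\label{eq:idea}
M(|\nabla h|^2)\ge\eps\,d(a)^{-2}\quad\text{on the ball }B_{d(a)}(a),
\end{equation}
where $M$ is the maximal operator. Since \eqref{eq:idea} is pointwise, it can be integrated over
disjoint interior balls, and nothing is counted twice. For $p=2$ the argument is
\[
\cH^{n-3}(\sing u)\le C\int M(|\nabla h|^2)^{3/2}\le C\int|\nabla h|^3
\le C\int_{\partial\Omega}|\nabla\vp|^2 ,
\]
the last step being an extension estimate for bounded functions.

The proof of Theorem~\ref{th:law} occupies Sections~\ref{s:bounds}--\ref{s:law}. It quotes just
two results on harmonic maps. Both are interior statements, and both are quoted in
\cite{MMS19,MMS} as well. Put $\theta_u(x,r)=r^{2-n}\int_{B_r(x)}|\nabla u|^2$.

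\begin{theorem}[{Schoen--Uhlenbeck \cite{SU82}; see \cite[Section 2.3]{Simon}}]\label{th:SU}
There is $\eps_0(n)>0$ such that a minimizer $u\colon B_r(x)\to\Sp$ with $\theta_u(x,r)<\eps_0$
is smooth in $B_{r/2}(x)$ and satisfies $|\nabla u|\le C(n)/r$ there.
\end{theorem}

\begin{theorem}[{Naber--Valtorta \cite{NV}}]\label{th:NV}
If $u\colon B_{2r}(x)\to\Sp$ is a minimizer with $\theta_u(x,2r)\le\Lambda$, then $\sing u$ is
$(n-3)$-rectifiable and $\mu_u(B_r(x))\le C(n,\Lambda)r^{n-3}$.
\end{theorem}

Several of the ideas are borrowed. The lemmas of Section~\ref{s:bounds} are versions of results
of Hardt, Kinderlehrer and Lin \cite{HKL}, \cite[Section 6]{HL87}. Theorem~\ref{th:liouville}
is a form of the boundary regularity theory of \cite{SU83}, \cite[Section 5]{HL87} and
\cite[Theorem 1.10]{AL}, and the idea of pushing the map away from the boundary comes from that
theory. We prove all of these in full. Edelen \cite{Edelen} combined a blow-up at the distance to
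the boundary with the estimates of Naber and Valtorta, for area-minimizing hypersurfaces with
regular boundary. The use of the maximal function of the data is familiar from $W^{1,p}$
estimates, for example \cite{CP}. What appears to be new is the criterion \eqref{eq:idea} and its
use for measuring the singular set. We do not discuss the other targets and the fractional norms
treated in \cite{MMS}.

\textbf{Notation.}
A map $u\in W^{1,2}_{\loc}(U,\Sp)$ is a \emph{local minimizer} in an open set $U$ if
$\int_F|\nabla u|^2\le\int_F|\nabla v|^2$ whenever $v\in W^{1,2}_{\loc}(U,\Sp)$ equals $u$ outside
a compact set $F\subset U$. We call $U$ \emph{regular} if it is a half-space or a bounded smooth
domain. For such $U$, the space $W^{1,2}_0(U)$ consists of the functions in $W^{1,2}(\R^n)$ that
vanish a.e.\ outside $U$. Balls are open, $B_r=B_r(0)$, and $\omega_m$ is the volume of the unit
ball of $\R^m$, with $\omega_0=1$. We write $\xi\cdot\nabla u=\sum_i\xi_i\partial_iu$, and $Mf(x)$
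is the supremum of the means of $|f|$ over balls centered at $x$. The value of $C$ may change
between occurrences. Subsequences are not relabeled.

\section{Uniform bounds and compactness of minimizers}\label{s:bounds}

We first compare a minimizer with maps that leave the sphere.

\begin{lemma}[Comparison]\label{la:comp}
Let $u$ be a local minimizer in $U$, and let $v\in W^{1,2}_{\loc}(U,\R^3)$ equal $u$ outside a
bounded open set $D\subset U$. Assume that
\begin{enumerate}
\item[(i)] $D\Subset U$, or
\item[(ii)] $U$ is regular, $\nabla u\in L^2(D)$ and $v-u\in W^{1,2}_0(U)$.
\end{enumerate}
Then, with an absolute constant $K\ge1$,
\begin{equation}\label{eq:comp}
\int_D|\nabla u|^2\le\int_{D\cap\{|v|=1\}}|\nabla v|^2+K\int_{D\cap\{|v|\ne1\}}|\nabla v|^2 .
\end{equation}
In particular, a local minimizer in $\Omega$ with finite energy is a minimizer.
\end{lemma}

\begin{proof}
(i) For $a,y\in\R^3$ with $|a|<\frac12$ and $y\ne a$, let $P_a(y)$ be the point where the ray from
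$a$ through $y$ meets $\Sp$. Then $P_a$ is the identity on $\Sp$ and $|DP_a(y)|\le C/|y-a|$. Let
$N=D\cap\{|v|\ne1\}$. The integral $\int_{|a|<1/2}|y-a|^{-2}\dd a$ is bounded independently of $y$.
So by Fubini's theorem we can choose $a$ such that $v\ne a$ a.e.\ and
\[
\int_N\frac{|\nabla v|^2}{|v-a|^2}\le C\int_N|\nabla v|^2 .
\]
Approximating $P_a$ by the Lipschitz maps $\min(1,j|y-a|)P_a(y)$, $j\to\infty$, we see that
$w=P_a\circ v$ lies in $W^{1,2}_{\loc}(U,\Sp)$ and that $\int_N|\nabla w|^2\le K\int_N|\nabla v|^2$.
Outside $N$ we have $w=v$, hence $\nabla w=\nabla v$ a.e. Comparing $u$ with $w$ gives
\eqref{eq:comp}.

(ii) Let $\rho=\dist(\cdot,\partial U)$ and $v_\delta=u+\min\big(1,(\rho/\delta-1)_+\big)(v-u)$.
Apply (i) to $v_\delta$ on $D\cap\{\rho>\delta\}$. We have $v_\delta=v$ where $\rho\ge2\delta$, and
\[
|\nabla v_\delta|\le|\nabla u|+|\nabla v|+2|v-u|/\rho .
\]
The right-hand side is in $L^2(D)$ by Hardy's inequality. So \eqref{eq:comp} follows by dominated
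convergence as $\delta\to0$.
\end{proof}

\subsection{Caccioppoli inequality}

\begin{lemma}\label{la:cacc}
Let $u$ be a local minimizer in $U$. Assume that $B_{2r}(x)\subset U$, or that $U$ is regular and
$u$ is extended to a map in $W^{1,2}_{\loc}(\R^n,\R^3)$. If $h\in W^{1,2}(B_{2r}(x),\R^3)$ equals
$u$ on $B_{2r}(x)\setminus U$, then
\[
\int_{B_r(x)}|\nabla u|^2\le C\int_{B_{2r}(x)}\big(r^{-2}|u-h|^2+|\nabla h|^2\big)
\]
with an absolute constant $C$.
\end{lemma}

\begin{proof}
Denote the integral on the right by $A$, and let $E(s)=\int_{B_s(x)}|\nabla u|^2$. For
$r\le s<t\le\frac32r$ take a cutoff $\zeta\in C_c^\infty(B_t(x),[0,1])$ with $\zeta=1$ on $B_s(x)$
and $|\nabla\zeta|\le2/(t-s)$. The map $v=u+\zeta(h-u)$ equals $u$ outside $B_t(x)\cap U$, so
Lemma~\ref{la:comp} gives
\[
E(s)\le K\int_{B_t(x)}|\nabla v|^2\le C_0\big(E(t)-E(s)\big)+C_0\frac{r^2}{(t-s)^2}A .
\]
Thus $E(s)\le\gamma E(t)+r^2(t-s)^{-2}A$ with $\gamma=C_0/(C_0+1)$. Fix $\sigma\in(\sqrt\gamma,1)$
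and iterate along the radii $r(3-\sigma^j)/2$. This yields
$E(r)\le4(1-\sigma)^{-2}A\sum_{j\ge0}(\gamma/\sigma^2)^j$.
\end{proof}

Taking $h=0$ and then applying Theorem~\ref{th:NV}, we obtain

\begin{corollary}\label{co:bounds}
A local minimizer in $U$ satisfies $\theta_u(x,r)\le C(n)$ if $B_{2r}(x)\subset U$, and
$\mu_u(B_r(x))\le C(n)r^{n-3}$ if $B_{4r}(x)\subset U$.
\end{corollary}

\subsection{Interior compactness}

\begin{lemma}\label{la:compact}
Let $u_k$ be local minimizers in $U_k$, and suppose that each compact subset of an open set $U$ lies
in $U_k$ for large $k$. Then a subsequence converges in $W^{1,2}_{\loc}(U)$ to a local minimizer $u$.
Near each compact subset of $U\setminus\sing u$, the maps of this subsequence are eventually smooth
and converge uniformly.
\end{lemma}

\begin{proof}
By Corollary~\ref{co:bounds} we may assume that $u_k\to u$ weakly in $W^{1,2}_{\loc}$ and strongly in
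$L^2_{\loc}$, and that $|\nabla u_k|^2\dd x$ converges weakly to a Radon measure
$\lambda\ge|\nabla u|^2\dd x$. Let $v\in W^{1,2}_{\loc}(U,\Sp)$ equal $u$ outside a compact set
$F\subset U$. Put $V_s=\{\dist(\cdot,F)<s\}$ and fix a small $s>0$ with
$\lambda(\{\dist(\cdot,F)=s\})=0$. For $t$ slightly larger than $s$, take a cutoff
$\zeta\in C_c^\infty(V_t,[0,1])$ equal to $1$ on $V_s$. Comparing $u_k$ with $u_k+\zeta(v-u_k)$ by
Lemma~\ref{la:comp}, we get
\[
\int_{V_s}|\nabla u_k|^2\le\int_{V_s}|\nabla v|^2
+C\int_{V_t\setminus V_s}\big(|\nabla u_k|^2+|\nabla u|^2+|\nabla\zeta|^2|u_k-u|^2\big).
\]
The upper limit of the last integral is at most $2\lambda(\overline{V_t}\setminus V_s)$, which tends
to $0$ as $t\downarrow s$. Hence
\[
\int_{V_s}|\nabla u|^2\le\lambda(V_s)=\lim_{k\to\infty}\int_{V_s}|\nabla u_k|^2
\le\int_{V_s}|\nabla v|^2 .
\]
So $u$ is a local minimizer, and the choice $v=u$ shows that the convergence is strong. If
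$x\in U\setminus\sing u$, then $\theta_u(x,r)<\eps_0$ for some small $r$. The same then holds for
$u_k$ with $k$ large, and Theorem~\ref{th:SU} gives the last assertion.
\end{proof}

\section{Boundary regularity}\label{s:boundary}

\subsection{Constant boundary data}

\begin{theorem}[Liouville theorem]\label{th:liouville}
Let $U$ be regular and let $u\in W^{1,2}_{\loc}(\R^n,\Sp)$ be a local minimizer in $U$ that equals a
constant $q$ outside $U$. Then $u\equiv q$.
\end{theorem}

\begin{proof}
If $U$ is bounded, take $v\equiv q$ in Lemma~\ref{la:comp}. So let $U=\{x_n>0\}$. Put
$\theta(R)=\theta_u(0,R)$ and $u_R(x)=u(Rx)$. Lemma~\ref{la:cacc} with $h=q$ gives
\begin{equation}\label{eq:theta}
\theta(R)\le C\int_{B_2}|u_R-q|^2\le C\qquad\text{for all }R>0 .
\end{equation}
We show that $\theta$ is nondecreasing and tends to $0$ at infinity.

Let $X\in C_c^\infty(\R^n,\R^n)$ satisfy $X_n\le0$ on $\{x_n\le0\}$. For small $t>0$ the
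$\Sp$-valued map $u(x+tX(x))$ still equals $q$ outside $U$, so it is a competitor for $u$ by
Lemma~\ref{la:comp}\,(ii). Changing variables and differentiating its energy at $t=0^+$, we find
\[
\int\Big(2\sum_{i,j}\langle\partial_iu,\partial_ju\rangle\,\partial_iX_j
-|\nabla u|^2\operatorname{div}X\Big)\ge0 .
\]
The fields $X=\psi(|x|)x$ and $X=-\psi(|x|)e_n$ are both allowed if $\psi\ge0$ is a cutoff that is
constant near $0$. Letting $\psi$ tend to the indicator function of $[0,r]$ gives, for a.e.\ $r$,
\begin{align}
\theta'(r)&\ge2r^{-n}\int_{\partial B_r}|x\cdot\nabla u|^2,\label{eq:dilate}\\
\int_{\partial B_r}x_n|\nabla u|^2&\le2\int_{\partial B_r}\langle x\cdot\nabla u,\partial_nu\rangle,
\label{eq:translate}
\end{align}
respectively. By \eqref{eq:dilate} and \eqref{eq:theta}, $\theta$ is nondecreasing and
$|x|^{-n}|x\cdot\nabla u|^2$ is integrable on $\R^n$. By dominated convergence,
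\[
\int_{B_2}|x\cdot\nabla u_R|^2=R^{-n}\int_{B_{2R}}|x\cdot\nabla u|^2\to0\qquad\text{as }R\to\infty .
\]
The maps $u_R$ are bounded in $W^{1,2}(B_2)$ by \eqref{eq:theta}. Integrating \eqref{eq:translate}
over $0<r<2R$ and rescaling, we therefore get
\[
\int_{B_2\cap U}x_n|\nabla u_R|^2\le2\|x\cdot\nabla u_R\|_{L^2(B_2)}\|\nabla u_R\|_{L^2(B_2)}\to0 .
\]
So every weak limit of $u_R$ in $W^{1,2}(B_2)$ has zero gradient in $B_2\cap U$. It equals $q$ on
$B_2\setminus U$, and hence on all of $B_2$. By Rellich's theorem $u_R\to q$ in $L^2(B_2)$, and
\eqref{eq:theta} gives $\theta(R)\to0$. Thus $\theta\equiv0$.
\end{proof}

\subsection{Arbitrary boundary data}

\begin{theorem}[Maximal function criterion]\label{th:criterion}
There is $\eps=\eps(\Omega)>0$ with the following property. If $u\in W^{1,2}(\Omega,\Sp)$ is a
minimizer and $h\in W^{1,2}_{\loc}(\R^n,\R^3)$ has the same trace on $\partial\Omega$, then
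\[
M(|\nabla h|^2)(x)\ge\eps\,d(a)^{-2}\qquad\text{for all }a\in\sing u\text{ and }x\in B_{d(a)}(a).
\]
\end{theorem}

\begin{proof}
Otherwise there are $u_k,h_k,a_k,x_k$ as in the statement with $d_k^2M(|\nabla h_k|^2)(x_k)\to0$,
where $d_k=d(a_k)$. We may assume $|h_k|\le1$, since the nearest point projection onto the closed
unit ball does not increase $|\nabla h_k|$. Extend $u_k$ by $h_k$ outside $\Omega$, and set
\[
w_k(y)=u_k(a_k+d_ky),\qquad g_k(y)=h_k(a_k+d_ky),\qquad U_k=(\Omega-a_k)/d_k .
\]
For every $R>0$,
\[
\int_{B_R}|\nabla g_k|^2\le\omega_n(R+1)^n\,d_k^2\,M(|\nabla h_k|^2)(x_k)\to0 .
\]
By Lemma~\ref{la:cacc}, the maps $w_k$ are bounded in $W^{1,2}_{\loc}(\R^n)$. So along a subsequence
$g_k$ tends to a constant $q$ in $L^2_{\loc}$, and $w_k\rightharpoonup w$ in $W^{1,2}_{\loc}(\R^n)$.

Along a further subsequence, the sets $U_k\supset B_1$ converge to a regular set $U\supset B_1$. It is
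a half-space if $d_k\to0$, and a translated and dilated copy of $\Omega$ otherwise. Convergence means
that compact subsets of $U$ eventually lie in $U_k$, and compact subsets of $\R^n\setminus\overline U$
eventually miss $U_k$.

By Lemma~\ref{la:compact}, $w$ is a local minimizer in $U$, and $0\in\sing w$ because $0\in\sing w_k$
for all $k$. Outside $U$ we have $w=q$ a.e. The Sobolev function $|w|$ takes only the values $1$ and
$|q|$, so $|q|=1$. Now Theorem~\ref{th:liouville} says that $w$ is constant, a contradiction.
\end{proof}

\section{The linear law of Almgren and Lieb}\label{s:law}

It remains to choose $h$. A bounded function in $W^{1,p}(\partial\Omega)$ has an extension in
$W^{1,p+1}$. This follows from a known Gagliardo--Nirenberg inequality, see \cite{BM}; we include a
proof in the manner of Hedberg \cite{Hedberg}.

\begin{lemma}[Extension]\label{la:ext}
Let $1<p<\infty$. Every $\vp\in W^{1,p}\cap L^\infty(\partial\Omega,\R^3)$ is the trace of a map
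$h_\vp\in W^{1,p+1}_{\loc}(\R^n,\R^3)$, depending linearly on $\vp$, such that
\[
\int_{\R^n}|\nabla h_\vp|^{p+1}\le
C(\Omega,p)\,\|\vp\|_{L^\infty}\|\vp-\bar\vp\|_{W^{1,p}(\partial\Omega)}^p .
\]
\end{lemma}

\begin{proof}
By Gagliardo's theorem \cite{Gagliardo}, the trace operator from $W^{1,p+1}(\R^n)$ to
$Y=W^{\frac p{p+1},p+1}(\partial\Omega)$ has a bounded linear right inverse $\mathcal E$. Set
$h_\vp=\bar\vp+\mathcal E(\vp-\bar\vp)$. It suffices to prove
$\|f\|_Y^{p+1}\le CL\|f\|_{W^{1,p}}^p$, where $L=\|f\|_{L^\infty}$. By a partition of unity we may
work on $\R^{n-1}$. The bound for $\int|f|^{p+1}$ is clear. For the seminorm, let $g=M|\nabla f|$ and
recall that $|f(x)-f(y)|\le C|x-y|(g(x)+g(y))$ for a.e.\ $x,y$, see \cite{Hajlasz}. By symmetry in $x$
and $y$ and by the maximal theorem,
\begin{align*}
\iint\frac{|f(x)-f(y)|^{p+1}}{|x-y|^{n-1+p}}\dd y\dd x
&\le C\int\!\!\int_0^\infty\frac{\min(L,t\,g(x))^{p+1}}{t^{p+1}}\dd t\dd x\\
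&=C\Big(1+\frac1p\Big)L\int g^p\le CL\int|\nabla f|^p.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:law}]
Let $G_\vp=M(|\nabla h_\vp|^2)^{(p+1)/2}$ and fix $t>0$. By Vitali's covering lemma there are at most
countably many points $a_j\in\sing u\cap\{d<t\}$ such that, with $d_j=d(a_j)$, the balls
$B_{d_j/20}(a_j)$ are disjoint and the balls $B_{d_j/4}(a_j)$ cover $\sing u\cap\{d<t\}$. On
$B_{d_j/4}(a_j)$ we have $\frac34d_j\le d\le\frac54d_j$. Corollary~\ref{co:bounds} and then
Theorem~\ref{th:criterion} give
\begin{equation}\label{eq:layer}
\int_{\{d<t\}}d^{\,2-p}\dd\mu_u\le C\sum_jd_j^{\,n-(p+1)}
\le C\sum_j\int_{B_{d_j/20}(a_j)}G_\vp\le C\int_{\Omega\cap\{d<2t\}}G_\vp .
\end{equation}
Since $(p+1)/2>1$, the maximal theorem and Lemma~\ref{la:ext} yield
\[
\int_{\R^n}G_\vp\le C\int_{\R^n}|\nabla h_\vp|^{p+1}
\le C\|\vp-\bar\vp\|^p_{W^{1,p}(\partial\Omega)} .
\]
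With $t=\operatorname{diam}\Omega$ this proves \eqref{eq:weighted}. To get \eqref{eq:law}, use
$d^{\,2-p}\ge(\operatorname{diam}\Omega)^{2-p}$ and Poincar\'e's inequality on the connected manifold
$\partial\Omega$.
\end{proof}

\section{The stability theorem of Hardt and Lin}\label{s:stab}

\subsection{Outline and quoted results}
Estimate \eqref{eq:layer} keeps the measures $\mu_{u_k}$ from concentrating at $\partial\Omega$, so
Theorem~\ref{th:stab} is an interior matter. As in \cite[Section 6]{MMS19}, we first treat maps close
to the model
\[
\Psi(x',x'')=x'/|x'|,\qquad(x',x'')\in\R^3\times\R^m,\quad m=n-3,
\]
using the degree for the lower bound and the Reifenberg theorem of \cite{NV} for the upper bound. There
are two simplifications. We do not need the theory of $\delta$-flatness from \cite{Mis}, and
differentiation of measures replaces the covering by good and bad balls.

Let $\Theta=\theta_\Psi(0,1)$. We use two further results, which are also used in \cite{MMS19}.

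\begin{theorem}[Monotonicity and tangent maps]\label{th:tangent}
Let $u$ be a local minimizer in $U$.
\begin{enumerate}
\item If $B_R(y)\Subset U$, then $\theta_u(y,0)=\lim_{r\to0}\theta_u(y,r)$ exists and
\[
\theta_u(y,R)-\theta_u(y,0)=2\int_{B_R(y)}|x-y|^{-n}|(x-y)\cdot\nabla u|^2\dd x .
\]
\item For $\mu_u$-a.e.\ $y$ there are $r_j\to0$ and $O\in O(n)$ such that
$u(y+r_jO\,\cdot)\to\Psi$ in $W^{1,2}_{\loc}(\R^n)$. In particular $\theta_u(y,0)=\Theta$.
\end{enumerate}
\end{theorem}

Part (1) is in \cite[Section 2.4]{Simon}. Part (2) combines the stratification of the singular set
\cite[Chapter 3]{Simon} with the classification of tangent maps in dimension three
\cite[Theorem 1.2]{BCL}.

For a measure $\mu$ put
\[
\beta_\mu(z,s)^2=\inf_L\ s^{-m-2}\int_{B_s(z)}\dist(y,L)^2\dd\mu(y),
\]
where $L$ runs over the affine $m$-planes.

\begin{theorem}[{Rectifiable Reifenberg theorem \cite[Theorem 3.3]{NV}}]\label{th:reif}
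For each $\eta>0$ there is $\delta(n,\eta)>0$ with the following property. Let $S\subset\R^n$ be a
Borel set containing $0$, and let $\mu=\cH^m\llcorner S$. If
\[
\int_{B_r(x)}\int_0^r\beta_\mu(z,s)^2\frac{\dd s}s\dd\mu(z)\le\delta r^m
\quad\text{for all }B_r(x)\subset B_5,
\]
then $\mu(B_1)\le(1+\eta)\omega_m$.
\end{theorem}

For $m=0$ this is elementary: two points $z,z'\in S\cap B_1$ at distance $\ell>0$ would give
$\beta_\mu(z,s)^2\ge\frac18$ for $\ell<s<2\ell$.

\subsection{Local case}
Put $\cW_u(y,s)=s^{-n}\int_{B_s(y)}|(x-y)\cdot\nabla u|^2\dd x$. By Fubini's theorem and
Theorem~\ref{th:tangent}\,(1),
\begin{equation}\label{eq:drop}
\int_0^R\cW_u(y,s)\frac{\dd s}s\le\theta_u(y,R)-\theta_u(y,0).
\end{equation}
The next lemma is a variant of \cite[Theorem 7.1]{NV}.

\begin{lemma}\label{la:beta}
If $u$ is a local minimizer in $B_{4s}(z)$ and $z\in\sing u$, then
\[
\beta_{\mu_u}(z,s)^2\le C(n)\,s^{-m}\int_{B_s(z)}\cW_u(y,2s)\dd\mu_u(y).
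\]
\end{lemma}

\begin{proof}
We may take $z=0$, $s=1$ and $\mu_u(B_1)>0$. The third largest eigenvalue of the quadratic form
$Q(\xi)=\int_{B_1}|\xi\cdot\nabla u|^2$ is at least some $c(n)>0$. Indeed, otherwise
Lemma~\ref{la:compact} would produce a local minimizer in $B_4$ that is singular at $0$ and, in $B_1$,
is invariant along an $(n-2)$-plane. Its singular set would contain an $(n-2)$-disc, contrary to
Corollary~\ref{co:bounds}.

Hence $Q(\xi)\ge c\dist(\xi,L)^2$ for a linear $m$-plane $L$. Let $b$ be the barycenter of
$\mu_u\llcorner B_1$. Using the plane $b+L$, we get
\begin{align*}
c\,\beta_{\mu_u}(0,1)^2&\le\int_{B_1}\int_{B_1}|(y-b)\cdot\nabla u(x)|^2\dd\mu_u(y)\dd x\\
&\le\int_{B_1}\int_{B_1}|(y-x)\cdot\nabla u(x)|^2\dd\mu_u(y)\dd x
\le2^n\int_{B_1}\cW_u(y,2)\dd\mu_u(y).
\end{align*}
For the second inequality, write $y-x=(y-b)+(b-x)$ and note that the mixed term integrates to zero in
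$y$.
\end{proof}

\begin{proposition}\label{pr:local}
Let $v_k$ be local minimizers in $B_{R_k}$, where $R_k\to\infty$, and let $v_k\to\Psi$ in
$W^{1,2}_{\loc}(\R^n)$. Then $\mu_{v_k}(B_1)\to\omega_m$.
\end{proposition}

\begin{proof}
\textsc{Step 1 (lower bound).} Fix $\sigma\in(0,1)$. By Lemma~\ref{la:compact}, $v_k\to\Psi$ uniformly
on $\{|x'|=\sigma,\ |x''|\le1-\sigma\}$. So for large $k$ and every $|\xi|\le1-\sigma$, the map $v_k$
has degree one on the sphere $\{|x'|=\sigma,\ x''=\xi\}$. It must then have a singular point in
$\{|x'|<\sigma,\ x''=\xi\}\subset B_1$. Projecting onto $\R^m$ gives
$\mu_{v_k}(B_1)\ge(1-\sigma)^m\omega_m$.

\textsc{Step 2 (upper bound).} By Step 1 there are $z_k\in\sing v_k$ with $z_k\to0$. As
$B_1\subset B_{1+|z_k|}(z_k)$, we may replace $v_k$ by $v_k(z_k+(1+|z_k|)\,\cdot)$ and assume that
$0\in\sing v_k$. Write $\mu_k=\mu_{v_k}$.

By Lemma~\ref{la:compact}, singular points of $v_k$ accumulate only on $\{x'=0\}$, where
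$\theta_\Psi(\cdot,10)=\Theta$. Hence there are $\delta_k\to0$ with
$\theta_{v_k}(y,10)\le\Theta+\delta_k$ for all $y\in\sing v_k\cap B_{10}$. By \eqref{eq:drop} and
Theorem~\ref{th:tangent}\,(2),
\[
\int_0^{10}\cW_{v_k}(y,s)\frac{\dd s}s\le\delta_k\qquad\text{for $\mu_k$-a.e. }y\in B_{10}.
\]
Let $B_r(x)\subset B_5$ and let $k$ be large. Lemma~\ref{la:beta}, Fubini's theorem and two
applications of Corollary~\ref{co:bounds} give
\begin{align*}
\int_{B_r(x)}\int_0^r\beta_{\mu_k}(z,s)^2\frac{\dd s}s\dd\mu_k(z)
&\le C\int_{B_{2r}(x)}\int_0^r\frac{\mu_k(B_s(y))}{s^m}\,\cW_{v_k}(y,2s)\frac{\dd s}s\dd\mu_k(y)\\
&\le C\delta_kr^m .
\end{align*}
By Theorem~\ref{th:reif}, $\limsup_k\mu_k(B_1)\le\omega_m$.
\end{proof}

\subsection{Global case}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
We use Lemma~\ref{la:ext} and \eqref{eq:layer} with $p=2$. By linearity,
$\nabla h_{\vp_k}\to\nabla h_\vp$ in $L^3(\R^n)$.

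\textsc{Step 1 (convergence of the maps).} Lemma~\ref{la:comp} with $v=h_{\vp_k}$ shows that $u_k$ is
bounded in $W^{1,2}(\Omega)$. Each weak limit has trace $\vp$, and it is a minimizer by
Lemmas~\ref{la:compact} and~\ref{la:comp}. Under either hypothesis it equals $u$. So $u_k\to u$ in
$W^{1,2}_{\loc}(\Omega)$ by Lemma~\ref{la:compact}.

\textsc{Step 2 (the interior).} By Corollary~\ref{co:bounds}, the measures $\mu_{u_k}$ are locally
uniformly bounded in $\Omega$. Let $\nu$ be the weak limit of a subsequence; we claim that $\nu=\mu_u$.
The measure $\nu$ is carried by $\sing u$, by Lemma~\ref{la:compact}, and $\nu(B_r(x))\le Cr^m$ whenever
$B_{4r}(x)\subset\Omega$. Therefore $\nu=g\mu_u$ for some density $g$. A rectifiable set of locally
finite measure has density one almost everywhere \cite[Theorem 16.2]{Mattila}. So by differentiation of
measures,
\[
g(y)=\lim_{r\to0}\frac{\nu(B_r(y))}{\omega_mr^m}\qquad\text{for $\mu_u$-a.e. }y .
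\]
Fix such a $y$ at which Theorem~\ref{th:tangent}\,(2) also holds. Multiplying the radii $r_j$ by factors
tending to $1$, we arrange that $\nu(\partial B_{r_j}(y))=0$. If $k_j\to\infty$ fast enough, the maps
$v_j=u_{k_j}(y+r_jO\,\cdot)$ converge to $\Psi$ in $W^{1,2}_{\loc}(\R^n)$, and
\[
\mu_{v_j}(B_1)=r_j^{-m}\mu_{u_{k_j}}(B_{r_j}(y))\to\omega_m\,g(y).
\]
Proposition~\ref{pr:local} gives $g(y)=1$. Hence $\int f\dd\mu_{u_k}\to\int f\dd\mu_u$ for all
$f\in C_c(\Omega)$.

\textsc{Step 3 (the boundary layer).} By the maximal theorem and the sublinearity of $M$, we have
$G_{\vp_k}\to G_\vp$ in $L^1(\R^n)$. So \eqref{eq:layer} shows that
\[
\mu_u(\{d<t\})+\sup_k\mu_{u_k}(\{d<t\})\to0\qquad\text{as }t\to0 .
\]
Thus the convergence in Step 2 holds for all $f\in C(\overline\Omega)$. It is uniform over the functions
in the definition of $d_W$, since the total masses are bounded and these functions form a precompact
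subset of $C(\overline\Omega)$.
\end{proof}

\section{Domains with disconnected boundary}

We finish by showing that the term $|\vp-\bar\vp|^p$ in \eqref{eq:weighted} cannot be dropped for general
$\Omega$.

\begin{proposition}\label{pr:example}
For each $n\ge3$ there are a bounded smooth domain in $\R^n$ and a minimizer on it whose trace is locally
constant and whose singular set has positive $\cH^{n-3}$-measure.
\end{proposition}

\begin{proof}
We pin the map to $\Psi$ on many small holes. Let
\[
Z_k=\{z\in\tfrac1k\mathbb Z^n:\ 1+\tfrac1k<|z|<2,\ z'\ne0\},\qquad
H_k=\bigcup_{z\in Z_k}\overline{B_{1/(8k)}(z)},
\]
and $\Omega_k=B_4\setminus H_k$. Fix $g\in W^{1,2}(B_4,\Sp)$ that equals $\Psi$ on $B_3$ and is constant
near $\partial B_4$. Such a map is obtained by interpolating in $\R^3$ and projecting as in
Lemma~\ref{la:comp}. Let $F_k$ be the $2$-Lipschitz map that acts on each ball $B_{1/(4k)}(z)$, $z\in Z_k$,
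by changing the distance $\rho$ from $z$ to $(2\rho-\frac1{4k})_+$, and is the identity elsewhere. Then
$g_k=g\circ F_k$ is constant on each hole, $|\nabla g_k|\le C|\nabla g|$, and $g_k\to g$ in $L^2$.

Let $u_k$ be a minimizer in $\Omega_k$ with the trace of $g_k$, extended by $g_k$ to $H_k$. Its trace on
$\partial\Omega_k$ is locally constant. A subsequence converges to some $u$, weakly in $W^{1,2}(B_4)$ and
strongly in $L^2$, and
\[
\int_{H_k}|u-\Psi|\le\|u-u_k\|_{L^1}+\|g_k-g\|_{L^1}\to0 .
\]
The indicator functions of $H_k$ converge weakly-$*$ to a positive constant on $B_2\setminus B_1$, so
$u=\Psi$ there. By Lemmas~\ref{la:compact} and~\ref{la:comp}, $u$ is a minimizer in $B_1$ with the trace of
$\Psi$. On a ball of $\R^3$ centered at the origin, $x'/|x'|$ is the only minimizer with its trace
\cite[Theorem 7.1]{BCL}. Applying this to the slices $\{x''=\mathrm{const}\}$ gives $u=\Psi$ in $B_1$.
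Step 1 of the proof of Proposition~\ref{pr:local} uses only convergence in $B_1$, and it shows that
$\mu_{u_k}(B_1)>0$ for large $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} F.~J. Almgren, Jr. and E.~H. Lieb.
Singularities of energy minimizing maps from the ball to the sphere: examples, counterexamples, and bounds.
\emph{Ann. of Math. (2)}, 128:483--530, 1988.

\bibitem{BCL} H.~Brezis, J.-M. Coron, and E.~H. Lieb.
Harmonic maps with defects. \emph{Comm. Math. Phys.}, 107:649--705, 1986.

\bibitem{BM} H.~Brezis and P.~Mironescu.
Gagliardo--Nirenberg inequalities and non-inequalities: the full story.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 35:1355--1376, 2018.

\bibitem{CP} L.~A. Caffarelli and I.~Peral.
On $W^{1,p}$ estimates for elliptic equations in divergence form.
\emph{Comm. Pure Appl. Math.}, 51:1--21, 1998.

\bibitem{Edelen} N.~Edelen.
A global bound for the singular set of area-minimizing hypersurfaces. arXiv:1901.02837.

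\bibitem{Gagliardo} E.~Gagliardo.
Caratterizzazioni delle tracce sulla frontiera relative ad alcune classi di funzioni in $n$ variabili.
\emph{Rend. Sem. Mat. Univ. Padova}, 27:284--305, 1957.

\bibitem{Hajlasz} P.~Haj\l asz.
Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.}, 5:403--415, 1996.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, and F.-H. Lin.
Stable defects of minimizers of constrained variational principles.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 5:297--322, 1988.

\bibitem{HL87} R.~Hardt and F.-H. Lin.
Mappings minimizing the $L^p$ norm of the gradient. \emph{Comm. Pure Appl. Math.}, 40:555--588, 1987.

\bibitem{HL89} R.~Hardt and F.-H. Lin.
Stability of singularities of minimizing harmonic maps. \emph{J. Differential Geom.}, 29:113--123, 1989.

\bibitem{Hedberg} L.~I. Hedberg.
On certain convolution inequalities. \emph{Proc. Amer. Math. Soc.}, 36:505--510, 1972.

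\bibitem{Li} S.~Li.
Stability of minimising harmonic maps under $W^{1,p}$ perturbations of boundary data: $p\ge2$.
arXiv:1810.10599.

\bibitem{Mattila} P.~Mattila.
\emph{Geometry of sets and measures in Euclidean spaces}. Cambridge University Press, 1995.

\bibitem{MMS19} K.~Mazowiecka, M.~Mi\'skiewicz, and A.~Schikorra.
On the size of the singular set of minimizing harmonic maps into the 2-sphere in dimension four and higher.
arXiv:1902.03161.

\bibitem{MMS} K.~Mazowiecka, M.~Mi\'skiewicz, and A.~Schikorra.
On the size of the singular set of minimizing harmonic maps. arXiv:1811.00515, revised version.

\bibitem{Mis} M.~Mi\'skiewicz.
On H\"older regularity of the singular set of energy minimizing harmonic maps into closed manifolds.
\emph{Calc. Var. Partial Differential Equations}, 59, 2020.

\bibitem{NV} A.~Naber and D.~Valtorta.
Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps.
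\emph{Ann. of Math. (2)}, 185:131--227, 2017.

\bibitem{SU82} R.~Schoen and K.~Uhlenbeck.
A regularity theory for harmonic maps. \emph{J. Differential Geom.}, 17:307--335, 1982.

\bibitem{SU83} R.~Schoen and K.~Uhlenbeck.
Boundary regularity and the Dirichlet problem for harmonic maps.
\emph{J. Differential Geom.}, 18:253--268, 1983.

\bibitem{Simon} L.~Simon.
\emph{Theorems on regularity and singularity of energy minimizing maps}. Birkh\"auser, 1996.

\end{thebibliography}

\end{document}
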